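# The smallest Gosset circle and the curvature of Hitchin harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Li conjectured that the harmonic map attached to a Hitchin representation is nowhere tangent to a flat. For cyclic Higgs bundles this was known in every Lie type except E₇ and E₈. We settle these two cases, by an argument that covers all types at once. We also show that the curvature decays, away from the zeros of the differential, at exactly the exponential rate given by the smallest Gosset circle.

By a theorem of Kostant, the same circle controls the non-diagonal deformations of the harmonic metric. Using this, we prove the conjecture for the non-cyclic Higgs bundles in a tube around the whole cyclic locus. The width of the tube has a lower bound depending only on the Lie algebra, and it grows without bound at infinity. In particular, for any choice of the lower differentials, the conjecture holds once the top differential is large enough.

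**Key words:** Hitchin representation, harmonic map, affine Toda equations, Cartan subalgebras in apposition, Gosset circles, E₈.

**Mathematics Subject Classification (2020):** 53C43, 53C07, 17B22.

## 0. Introduction

**0.1.** Fix a complex simple Lie algebra $\mathfrak g$ of rank $\ell\ge2$, with Coxeter number $h$ and invariant degrees $2=d_1\le\dots\le d_{\ell-1}<d_\ell=h$. Let $X$ be a closed Riemann surface of genus $\gamma\ge2$, with canonical bundle $K$ and hyperbolic metric $\mu|dz|^2$. To holomorphic differentials
$$p=(p_1,\dots,p_{\ell-1}),\qquad p_k\in H^0(K^{d_k}),\qquad q\in H^0(K^h),$$
Hitchin [H] attached a nowhere vanishing Higgs field $\phi=\phi_{p,q}$. It determines an equivariant harmonic map from $\widetilde X$ to the symmetric space of the split real form of $\mathfrak g$. Every Hitchin representation arises in this way. The case $p=0$ is called *cyclic*.

With adjoints and norms taken in the harmonic metric, put
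$$N_{p,q}=\frac{|[\phi,\phi^*]|}{|\phi|^2}.\tag{0.1}$$
The harmonic map is tangent to a flat exactly where $N_{p,q}=0$. Elsewhere it is an immersion, and the sectional curvature of the symmetric space along its tangent plane is negative. If the map is conformal, as it is for $p=0$, this curvature is a fixed negative multiple of $N_{p,q}^2$.

The *negative curvature conjecture* says that $N_{p,q}$ never vanishes. It was stated for $SL(n,\mathbb R)$ in [DL1] and [L], and studied for all split groups in [ST].

**Theorem 0.1.** *For every $\mathfrak g$, including E₇ and E₈, and every $q$, one has $N_{0,q}>0$ everywhere on $X$.*

**0.2.** Let $\alpha_0,\dots,\alpha_\ell$ be the roots of the extended Dynkin diagram, with $\alpha_0$ the lowest root. Let $n_0=1,n_1,\dots,n_\ell$ be the marks. Normalize the invariant form so that long roots have squared length 2. Kostant [K-10] showed that the eigenvalues of
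$$A=\sum_{i=0}^{\ell}n_i\,\alpha_i\otimes\alpha_i\tag{0.2}$$
are, up to the factor $2/h$, the squared radii of the Gosset circles. These are the circles that carry the projections of the roots to the Coxeter plane. Write $r^2$, with $r>0$, for the smallest eigenvalue of $A$.

Throughout, $c$ and $C$ denote positive constants that depend only on $\mathfrak g$ and may change from line to line. The notations $\asymp$ and $O(\cdot)$ refer to such constants.

**Theorem 0.2.** *Let $q\ne0$, and let $R$ be the distance to the zeros of $q$ in the flat metric $|q|^{2/h}|dz|^2$. Then at every point of $X$*
$$c\,(1+R)^{-1/2}e^{-2rR}\le N_{0,q}\le C\,(1+R)^{1/2}e^{-2rR}.\tag{0.3}$$

So the cyclic curvature can be exponentially small. Our main result says that it nevertheless survives large changes of $p$. Let $\|\cdot\|$ be the supremum norm in the hyperbolic metric, and put
$$\lambda(q)=\min_X|\phi_{0,q}|/\sqrt\mu .$$

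**Theorem 0.3.** *There is $\epsilon_0>0$, depending only on $\mathfrak g$, with the following property. If $0<\epsilon\le\epsilon_0$ and*
$$\|p_k\|\le\epsilon\,\lambda(q)^{d_k-1}\qquad(k=1,\dots,\ell-1),\tag{0.4}$$
*then $|N_{p,q}/N_{0,q}-1|\le C\epsilon\le\frac12$ on $X$. In particular the negative curvature conjecture holds for $(p,q)$.*

**Proposition 0.4.** *One has $\lambda(q)\ge c$ for all $X$ and $q$. Let $\mathcal Q\subset H^0(K^h)\setminus\{0\}$ be a compact set of differentials whose zeros have order at most $n$. Then there is $c_{\mathcal Q}>0$ such that*
$$\lambda(sq)\ge c_{\mathcal Q}\,s^{1/(h+n)}\qquad(q\in\mathcal Q,\ s\ge1).$$

Taking for $\mathcal Q$ the unit sphere, with $n=h(2\gamma-2)$, gives the following.

**Corollary 0.5.** *Fix $X$ and any bounded set of lower differentials $p$. The conjecture holds for all these $p$ and all $q$ outside a compact set.*

**0.3.** Dai and Li [DL1] proved the conjecture for $SL(n,\mathbb R)$ when the only nonzero differential has degree $n$ or $n-1$; see also [DL2]. Sagman and Tošić [ST, Theorem C] proved Theorem 0.1 for all types other than E₇ and E₈, and left those two open. Exponential upper bounds for the curvature at high energy are due to Collier and Li [CL] and to Mochizuki [M]. What is new in Theorem 0.2 is the matching lower bound.

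To my knowledge, the conjecture was previously known only where Hitchin's equations reduce to a Toda system, and on the unspecified neighbourhoods of those loci that continuity provides. Theorem 0.3 needs no symmetry of the Higgs bundle. The conjecture for arbitrary $(p,q)$ is not settled here.

**0.4.** The idea taken from [K-10] is that $A$ has the same spectrum as $\operatorname{ad}x^*\operatorname{ad}x$ on the root spaces of a Cartan subalgebra in apposition, where $x$ is a normal cyclic element. The first operator governs diagonal metrics and the second governs all metrics. Thus no perturbation of a cyclic solution decays more slowly than the solution itself. The same spectral identity is known in physics as the mass formula of affine Toda theory [F], [FLO].

Proving inequalities between the terms of the Toda system by a maximum principle is the method of [DL1], [DL2] and [ST]. We combine it with the standard monotone coupling of Markov chains [Lg]. Lemma 3.2 is a form of the Donaldson–Simpson inequality [S]. Comparison with a glued approximate solution is familiar from [MSWW].

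## 1. An order on the extended Dynkin diagram

**1.1.** Identify a Cartan subalgebra $\mathfrak h$ with its dual by the invariant form $(\ ,\ )$. Let $y\mapsto y^*$ be the adjoint for a compact real form compatible with $\mathfrak h$, and put $|y|^2=(y,y^*)$. Choose unit root vectors $e_i$ for the $\alpha_i$, so that $[e_i,e_j^*]=\delta_{ij}\alpha_i$. Put
$$x=\sum_{i=0}^{\ell}\sqrt{n_i}\,e_i .$$
Since $\sum n_i\alpha_i=0$, one has $[x,x^*]=0$.

**Theorem 1.1** (Kostant [K-59], [K-10, §§1.4–1.7]). *The centralizer $\mathfrak c$ of $x$ is a Cartan subalgebra. As $\nu$ runs over the roots of $\mathfrak c$, the numbers $|\nu(x)|^2$ run over the eigenvalues of $A$.*

The subalgebra $\mathfrak c$ is also the centralizer of $x^*$, so it is stable under $*$. The operator $\operatorname{ad}x$ is normal with kernel $\mathfrak c$. Hence
$$|[x,y]|\ge r|y|\qquad\text{for } y\perp\mathfrak c .\tag{1.1}$$

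**1.2.** Let $I=\{0,\dots,\ell\}$. For $i\ne j$ put $b_{ij}=-(\alpha_i,\alpha_j)n_j\ge0$. For a function $u$ on $I$ put
$$(Qu)_i=\sum_{j\ne i}b_{ij}(u_j-u_i)=-\sum_{j\in I}(\alpha_i,\alpha_j)n_ju_j .$$
Thus $Q$ generates a random walk on the diagram, with jump rates $b_{ij}$. It is self-adjoint for $\langle u,v\rangle=\sum n_iu_iv_i$. The map $w\mapsto(\alpha_i(w))_{i\in I}$ identifies the real span of the roots with the functions orthogonal to the constants, and it carries $A$ to $-Q$.

In four families we single out one node $o$, called the *leaf*. In Bourbaki's numbering:

- $o$ is the node $1$ for $B_\ell$ with $\ell\ge4$ and for $D_\ell$ with $\ell\ge5$;
- $o$ is the node $2$ for E₇ and E₈.

In the other types there is no leaf. Divide the remaining nodes into *levels* according to their distance from the node $0$. Two facts can be read off the diagrams.

(a) The total rate of jumping from a node to the next level depends only on the level of the node. The same holds for the preceding level. Indeed, nodes on one level are exchanged by symmetries fixing $0$, except in $B_3$, where the last level is $\{1,3\}$ and $b_{12}=b_{32}=2$.

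(b) The leaf is attached to a trivalent node $m$. Let $m^-$ and $m^+$ be the neighbours of $m$ on the preceding and next levels. Each of $m^-,m,m^+$ is alone on its level. The rates from $o$, $m^-$ and $m^+$ to $m$ all equal $n_m$.

For nodes other than $o$, write $i\preceq j$ if the level of $i$ is at most that of $j$. Place $o$ above $m^-$ and below $m^+$, and leave it **incomparable with $m$**. This defines a preorder on $I$. The node $0$ lies below all nodes and the last level lies above all nodes. Call $u$ *increasing* if $u_i\le u_j$ whenever $i\preceq j$.

**Lemma 1.2.** *There is a continuous-time Markov chain on $\mathcal P=\{(i,j):i\preceq j\}$ in which each coordinate jumps with the rates $b$, and in which the diagonal can be reached from every state.*

**Proof.** We prescribe the jumps from $(i,j)$.

- If $i=j$, the two coordinates move together.
- If $i\ne j$ are on the same level, they go up a level simultaneously and down a level simultaneously, which is possible by (a). Jumps within the level are made separately.
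- From $(m^-,o)$ and from $(o,m^+)$, the two jumps to $m$ are made simultaneously, which is possible by (b). Other jumps are made separately.
- From every other state the coordinates move independently.

A jump of a single coordinate can leave $\mathcal P$ in only two ways. One is a change of level when both coordinates are on the same level, or a jump to $o$ from $(m,m)$. The other is a jump to $m$ from $(m^-,o)$ or $(o,m^+)$. The rules exclude both.

To reach the diagonal, first move any coordinate at $o$ to $m$. Then lower the second coordinate to the level of the first, and lower both to the node $0$. QED

Write $\widetilde Q$ for the generator of this chain. For any $u$, it sends the function $(i,j)\mapsto u_i-u_j$ to $(i,j)\mapsto(Qu)_i-(Qu)_j$. It follows that $e^{tQ}$ preserves increasing functions.

**1.3.** Put $\operatorname{osc}u=\max u-\min u$.

**Proposition 1.3.** *There is a function $\zeta$ on $I$ with $Q\zeta=-r^2\zeta$ such that, for every increasing $u$,*
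$$\langle\zeta,u\rangle\asymp\operatorname{osc}u .\tag{1.2}$$

**Proof.** Let $V$ be the space of functions that are constant on each level and arbitrary at $o$. It is $Q$-stable by (a) and (b).

We first show that $r^2$ is an eigenvalue of $-Q$ on $V$. If $V^\perp\neq0$, the type is $A$, $D$, $B_3$ or E₆. In these types an eigenfunction in $V^\perp$ is nonzero at some node of mark 1. This is immediate except in E₆, where vanishing at the two tips would force vanishing on both arms. A symmetry of the extended diagram moves that node to $0$. The transported eigenfunction has nonzero projection to $V$. So every eigenvalue of $Q$ occurs on $V$.

Increasing functions form a closed cone with nonempty interior in $V$. Choose one, $u$, that is orthogonal to the constants and has a nonzero component in the $r^2$-eigenspace of $-Q$. Then
$$\zeta=\lim_{t\to\infty}e^{r^2t}e^{tQ}u$$
is a nonzero increasing eigenfunction orthogonal to the constants. In particular $\zeta_0<0$, and $\zeta>0$ on the last level.

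Suppose there is a leaf. We claim that $\zeta_o\zeta_m\ge0$. Take a nonzero function $v$, orthogonal to the constants, that equals $v'$ at $o$, equals $v''$ on all levels below $m$, and is zero elsewhere. By (b),
$$\langle-Qv,v\rangle=n_m\,(n_ov'^2+n_{m^-}v''^2)\le n_m\langle v,v\rangle .$$
Hence $r^2\le n_m$. The eigenvalue equation at $o$ reads $(n_m-r^2)\zeta_o=n_m\zeta_m$, and the claim follows.

Now let $U$ be a nonempty proper subset of $I$ that is closed upward. Suppose $j\in U$, $i\notin U$ and $\zeta_j<0<\zeta_i$. Then $i$ and $j$ are incomparable, so $\{i,j\}=\{o,m\}$, contrary to the claim. Therefore either $\zeta\ge0$ on $U$ or $\zeta\le0$ off $U$. Since $U$ contains the last level and omits $0$, in both cases $\langle\zeta,1_U\rangle>0$.

An increasing $u$ is a constant plus a nonnegative combination of such functions $1_U$, with coefficients adding up to $\operatorname{osc}u$. This gives (1.2). QED

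## 2. Cyclic harmonic metrics

**2.1.** We recall the construction in [H]. The element $x_+=\sum_{i\ge1}\sqrt{n_i}\,e_i$ is principal nilpotent. Complete it to an $\mathfrak{sl}_2$-triple $(x_+,2\rho^\vee,x_-)$ with $\rho^\vee\in\mathfrak h$. Fix a basis $v_1,\dots,v_\ell$ of the centralizer of $x_-$ with $[\rho^\vee,v_k]=(1-d_k)v_k$ and $v_\ell=e_0$.

The adjoint bundle is $\bigoplus_j\mathfrak g(j)\otimes K^{-j}$, where $\mathfrak g(j)$ is the $j$-eigenspace of $\operatorname{ad}\rho^\vee$. In a holomorphic coordinate $z$ the Higgs field is $\phi\,dz$, with
$$\phi=x_++\sum_{k<\ell}p_kv_k+q\,e_0 .$$

There is an involution $\sigma$ of $\mathfrak g$ that fixes $\rho^\vee$ and negates $x_+$ and every $v_k$. It permutes the $e_i$ up to sign and commutes with $*$. Its $(+1)$- and $(-1)$-eigenspaces $\mathfrak k$ and $\mathfrak p$ satisfy $\dim\mathfrak p=\dim\mathfrak k+\ell$.

Every value of $\phi$ lies in $\mathfrak p$ and is a regular element of $\mathfrak g$ [K-63]. The kernel of $\operatorname{ad}\phi:\mathfrak p\to\mathfrak k$ has dimension at least $\ell$, so it is the whole centralizer of $\phi$. Thus
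$$\operatorname{ad}\phi\ \text{ is injective on }\mathfrak k,\qquad\text{and}\qquad\mathfrak c\subset\mathfrak p .\tag{2.1}$$

A metric is given locally by a function $H$ with values in $\exp\{y:y=y^*\}$. It defines the adjoint $y^{*H}=\operatorname{Ad}(H^{-1})y^*$ and the norm $|y|_H^2=(y,y^{*H})$. Put
$$\mathcal E(H)=\partial_{\bar z}(H^{-1}\partial_zH)-[\phi,\phi^{*H}].$$

**Theorem 2.1** ([H]; [B] for the last assertion). *For every $(p,q)$ there is a unique metric with $\mathcal E(H)=0$, and it is $\sigma$-invariant. If $p=0$, it has the form $H_0=e^w$, with $w$ in the real span of the roots.*

For the rest of §2 let $p=0$. Write $\phi_0=\phi_{0,q}$ and $F_0=[\phi_0,\phi_0^{*H_0}]$. Put
$$a_i=e^{\alpha_i(w)}\quad(i\ge1),\qquad a_0=|q|^2e^{\alpha_0(w)} .$$
Each $a_i|dz|^2$ is globally defined, and
$$|\phi_0|^2=\sum n_ia_i,\qquad \prod a_i^{n_i}=|q|^2,\qquad w_{z\bar z}=F_0=\sum n_ia_i\alpha_i .$$
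Regard $\mathbf a=(a_i)$ as a function on $I$. Wherever $a_i>0$,
$$(\log a_i)_{z\bar z}=-(Q\mathbf a)_i .\tag{2.2}$$

**2.2.** The key inequality is the following.

**Proposition 2.2.** *At every point of $X$, the function $\mathbf a$ is increasing.*

**Proof.** For $(i,j)\in\mathcal P$ put $\delta(i,j)=a_i-a_j$ and $J(i,j)=\int_X\delta(i,j)_+$. Then $J\ge0$, and $J=0$ on the diagonal.

Let $i\ne j$. Then $j\ne0$, so $a_j>0$. Put $u=\log(a_i/a_j)$. If $\chi$ is smooth, bounded, nondecreasing and zero on $(-\infty,0]$, then
$$\int\chi(u)u_{z\bar z}=-\int\chi'(u)|u_z|^2\le0 .$$
Let $\chi$ increase to the indicator function of $(0,\infty)$. By (2.2), $u_{z\bar z}=-(\widetilde Q\delta)(i,j)$, so
$$0\le\int_{\{\delta(i,j)>0\}}(\widetilde Q\delta)(i,j)\le(\widetilde QJ)(i,j).$$
The second inequality holds because the integral of $\delta(i',j')$ over any set is at most $J(i',j')$.

Hence, if $J$ attains its maximum at a state off the diagonal, it attains it at every state one jump away. Since the diagonal can be reached, the maximum is $0$. QED

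Let $a=\max_ia_i$, which is the value of $\mathbf a$ on the last level. The minimum is $a_0$. Define
$$\tau=\sum_in_i\zeta_i\log a_i,\qquad\bar\tau=\min(\tau,1).$$
Since $\sum n_i\zeta_i=0$ and $\zeta_0<0$, the function $\tau$ is globally defined, and it equals $+\infty$ exactly at the zeros of $q$.

By (1.2), $\tau\asymp\log(a/a_0)$. The map $u\mapsto\sum n_iu_i\alpha_i$ kills only the constants, so $|F_0|\asymp a-a_0$. Also $a\le|\phi_0|^2\le ha$. Therefore
$$N_{0,q}\asymp|F_0|/a\asymp\bar\tau .\tag{2.3}$$

Call $z$ a *natural coordinate* if the differential is $dz^h$. In such a coordinate $\phi_0=x$ and $|w|\asymp\tau$. Moreover $a_0\le1$ and $\log a\asymp\tau$. By (2.2), $\tau_{z\bar z}=r^2\langle\zeta,\mathbf a\rangle$. Expanding $a_i=e^{\alpha_i(w)}$ gives
$$\tau_{z\bar z}=r^2\tau+O(\tau^2)\qquad\text{where }\tau\le1 .\tag{2.4}$$
Applying (1.2) to $\mathbf a$ gives
$$\tau_{z\bar z}\ge c(a-1)\ge c(\tau+\tau^2)\qquad\text{where }\tau<\infty .\tag{2.5}$$

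**Proof of Theorem 0.1.** We have $\tau\ge0$. By (2.4) and the strong maximum principle, the closed set $\{\tau=0\}$ is open. It misses the zeros of $q$, and $q$ has a zero because $\gamma\ge2$. So this set is empty, and (2.3) applies. QED

**2.3.** Equation (2.2) on the last level gives
$$0\le(\log a)_{z\bar z}\le Ca .\tag{2.6}$$
At a minimum of $a/\mu$ we therefore have $Ca\ge(\log\mu)_{z\bar z}=\mu/2$. Thus
$$a\ge c\mu\qquad\text{on }X.\tag{2.7}$$

**Lemma 2.3.** *Every point of $\widetilde X$ is the centre of a univalent holomorphic chart $\{|z|<1\}$ in which $a\asymp1$ and in which $w$, $q$ and their derivatives of order at most two are bounded by $C$.*

We call these *uniform charts*.

**Proof.** We first show that $a_j\ge ca$ for all $j\ge1$. This holds on the last level. Suppose it holds for some $i\geq 1$, and let $j\ge1$ be adjacent to $i$. At a minimum of $a_j/a$ we have $(\log a_j)_{z\bar z}\ge0$ by (2.6). Then (2.2) gives
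$$(\alpha_j,\alpha_j)n_ja_j\ge b_{ji}a_i\ge ca$$
at that point, so $a_j\ge ca$ everywhere. The ordinary Dynkin diagram is connected, so the bound holds for all $j\ge1$.

By (2.6), the metric $a|dz|^2$ on $\widetilde X$ has curvature in $[-C,0]$. Its unit ball about a given point is therefore a disc of area at most $C$. Map this ball conformally to the unit disc, with the centre going to $0$.

The function $a$ is subharmonic, so the area bound gives $a\le C$ for $|z|\le3/4$. The Cheng–Yau gradient estimate for the bounded harmonic function $z$ gives $a(0)\ge c$. Harnack's inequality for $\log(C/a)$, whose Laplacian is bounded, then gives $a\asymp1$ for $|z|\le1/2$.

Thus $w$ and $q$ are bounded there. Interior estimates for $w_{z\bar z}=F_0$ bound their derivatives on a smaller disc, which we rescale to the unit disc. QED

If $\tau\le3$ at the centre of a uniform chart, then $|q|\ge c$ at the centre, and hence on a disc of radius $c$. Such a point is at flat distance at least $c$ from the zeros of $q$. So there is a constant $c_1\in(0,1)$ such that
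$$\tau>1\qquad\text{wherever }R<c_1 .\tag{2.8}$$

**2.4. Proof of Theorem 0.2.** By (2.3) it suffices to estimate $\bar\tau$ at a point $P$. By (2.8) we may assume $R=R(P)\ge c_1$. A natural coordinate centred at $P$ gives an immersed disc $\{|z|<R\}$ with a zero of $q$ on its boundary.

The Bessel function $I_0(2r|z|)$ solves $u_{z\bar z}=r^2u$, and $I_0(t)\asymp(1+t)^{-1/2}e^t$.

*Upper bound.* By (2.5) and the Keller–Osserman estimate for $\tau_{z\bar z}\ge c\tau^2$, we have $\tau\le C$ for $|z|\le R-c_1/2$. By (2.4) and (2.5) there is a constant $D$ with
$$\tau_{z\bar z}\ge r^2\tau/(1+D\tau).$$
The function $t\mapsto te^{Dt}$ is convex and increasing, so $u=\tau e^{D\tau}$ satisfies $u_{z\bar z}\ge r^2u$. Comparison gives
$$\tau(P)\le C/I_0\big(2r(R-c_1/2)\big).$$

*Lower bound.* Take a large constant $D\ge1$. Put $u=\tau e^{-D\tau}$ where $\tau\le1/D$, and $u=1/(eD)$ elsewhere. Then $u$ is a concave nondecreasing $C^{1,1}$ function of $\tau$, and $u\le\bar\tau$. By (2.4), $u_{z\bar z}\le r^2u$.

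Hence $I_0(2rR)\,u(P)$ is at least the mean of $u$ over the circle $|z|=R$. By (2.8), $u=1/(eD)$ on an arc of length $c_1$ of this circle. Therefore
$$\bar\tau(P)\ge c/\big(R\,I_0(2rR)\big).$$
The two bounds give (0.3). QED

**2.5. Proof of Proposition 0.4.** The first assertion is (2.7). For the second, consider the cyclic solution for $sq$ and put $\kappa=(\mu/a)^{1/2}$.

Identify $\widetilde X$ with the unit disc so that a given point $P$ is the origin. By Koebe's theorem, the uniform chart at $P$ covers a hyperbolic disc $B$ about $P$ of radius $t=c\,\kappa(P)\le1$. Hence $\int_B|sq|^{2/h}\le C$.

By compactness of $X$ and $\mathcal Q$, some Taylor coefficient of $q$ at $P$ of order at most $n$ is bounded away from zero. Cauchy's estimate and the subharmonicity of $|q|^{2/h}$ then give $\int_B|q|^{2/h}\ge c'\,t^{2+2n/h}$, with $c'>0$ depending on $\mathcal Q$.

It follows that $\kappa(P)\le C_{\mathcal Q}\,s^{-1/(h+n)}$. Since $\lambda(sq)\ge\min\kappa^{-1}$, we are done. QED

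## 3. Non-cyclic harmonic metrics

**3.1.** Assume (0.4), with $\epsilon$ small. The symbols $H_0,w,a,\tau$ still refer to the cyclic solution for $q$, while now $\phi=\phi_{p,q}$. Write $\lambda=\lambda(q)$ and put
$$L=\log(1/\bar\tau),\qquad\beta=\frac{\lambda}{(\lambda+L)^2}\le\frac1\lambda\le C .$$
We claim that
$$|p_k|\le C\epsilon\beta\,a^{d_k/2}.\tag{3.1}$$

Let $\kappa=(\mu/a)^{1/2}$, so that $\kappa\lambda\le C$ and $\kappa\le C$. If $q\neq0$, Schwarz's lemma on a flat disc gives $\kappa R\le2$, and Theorem 0.2 gives $L\le C(1+R)$. If $q=0$, then $L=0$. In both cases $\kappa\le C/(\lambda+L)$. Since $d_k\ge2$,
$$|p_k|\,a^{-d_k/2}\le\epsilon\lambda^{d_k-1}\kappa^{d_k}\le C\epsilon\lambda\kappa^2\le C\epsilon\beta,$$
which is (3.1).

The point of this bound is that $\int_0^\infty\beta\,dL=1$, whatever the size of $X$ or $q$.

**3.2.** We construct an approximate solution.

**Lemma 3.1.** *There is a $\sigma$-invariant metric $\widetilde H$ with the following properties, all norms being taken in $\widetilde H$.*

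1. *$|\mathcal E(\widetilde H)|\le C\epsilon a$ everywhere, and $|\mathcal E(\widetilde H)|\le C\epsilon\beta\tau a$ where $\tau\le1$.*
2. *$|[\phi,\phi^{*\widetilde H}]|=|F_0|+O(\epsilon\bar\tau a)$ and $|\phi|^2=(1+O(\epsilon))|\phi_0|_{H_0}^2$.*
3. *For $y\in\mathfrak k$ one has $|[\phi,y]|^2\ge Ma|y|^2$, where $M$ is a function with $c\le M\le r^2$, and $M\ge r^2-C\tau-C\epsilon\beta$ where $\tau\le1$.*

**Proof.** By (2.1) and a dimension count, $\mathfrak p=[x,\mathfrak k]\oplus\mathfrak c$. So the map
$$\mathfrak k\times\mathfrak c\to\mathfrak p,\qquad(\xi,\delta)\mapsto e^{-\operatorname{ad}\xi}(x+\delta),$$
is biholomorphic near the origin.

Work in a natural coordinate on $\{\tau<3\}$. There $\phi=x+O(\epsilon\beta)$ by (3.1). Hence there are unique small holomorphic functions $\xi$ and $\delta$, with values in $\mathfrak k$ and $\mathfrak c$, such that
$$e^{\operatorname{ad}\xi}\phi=x+\delta,\qquad|\xi|+|\delta|\le C\epsilon\beta .$$
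A change of natural coordinate acts through a power of $\exp(2\pi i\rho^\vee/h)$. This element is unitary, commutes with $\sigma$ and normalizes $\mathfrak c$. By uniqueness, $\xi$ is a well-defined section of the adjoint bundle over $\{\tau<3\}$.

Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Put
$$g=\exp(\chi(\tau)\xi),\qquad\widetilde H=g^*H_0\,g .$$
This metric is $\sigma$-invariant.

In a uniform chart, the $p_k$ and their derivatives at the centre are $O(\epsilon)$, by (3.1) and Cauchy's estimate. The same is true of $g-1$ and its derivatives of order at most two, because $|q|\ge c$ near any centre at which $\tau\le2$. This proves the first bound in (1). It also proves the second formula in (2), and the first formula where $\tau\ge1$.

In a uniform chart $\phi_0=x_++qe_0$ ranges over a compact set, and $w$ is bounded. So (2.1) gives (3) with $M=c$, once $\epsilon$ is small.

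Now let $\tau\le1$ and use a natural coordinate. Here $g$ is holomorphic, and it carries $(\phi,\widetilde H)$ to $(x+\delta,e^w)$. Consider
$$Z=[x+\delta,\,e^{-\operatorname{ad}w}(x+\delta)^*]-[x,\,e^{-\operatorname{ad}w}x^*].$$
Then
$$\operatorname{Ad}(g)\,\mathcal E(\widetilde H)=-Z,\qquad\operatorname{Ad}(g)[\phi,\phi^{*\widetilde H}]=F_0+Z .$$
As a smooth function of $(\delta,w)$, the expression $Z$ vanishes for $\delta=0$. It also vanishes for $w=0$, since $\mathfrak c$ is abelian and stable under $*$. Hence $|Z|\le C|\delta||w|\le C\epsilon\beta\tau$. This completes (1) and (2).

Finally, $\mathfrak k\perp\mathfrak c$ by (2.1), so (1.1) gives $|[x,y]|\ge r|y|$ on $\mathfrak k$. Since $w=O(\tau)$, $a=1+O(\tau)$ and $\delta=O(\epsilon\beta)$, the rest of (3) follows. QED

**3.3.** Let $H$ be the harmonic metric for $(p,q)$. Write $H=\widetilde He^s$, with $s$ self-adjoint for $\widetilde H$. Both metrics are $\sigma$-invariant, so $s$ takes values in $\mathfrak k$. In this subsection, adjoints and norms refer to $\widetilde H$. Put $\Delta=a^{-1}\partial_z\partial_{\bar z}$.

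**Lemma 3.2.** *Wherever $s\ne0$,*
$$\Delta|s|\ge\frac{M|s|}{1+C|s|}-\frac{|\mathcal E(\widetilde H)|}{a}.\tag{3.2}$$

**Proof.** Let $\nabla=\partial_z+\operatorname{ad}(\widetilde H^{-1}\partial_z\widetilde H)$. Let $\Psi$ be the function $(1-e^{-t})/t$ of the self-adjoint operator $\operatorname{ad}s$. Then
$$H^{-1}\partial_zH-\widetilde H^{-1}\partial_z\widetilde H=\Psi\nabla s,\qquad\phi^{*H}-\phi^*=-\Psi[s,\phi^*].$$
Pair $\mathcal E(H)-\mathcal E(\widetilde H)$ with $s$. Use $\mathcal E(H)=0$, $(\Psi\nabla s,s)=\frac12\partial_z|s|^2$ and $\partial_{\bar z}s=(\nabla s)^*$. The result is
$$\tfrac12\big(|s|^2\big)_{z\bar z}=|\Psi^{1/2}\nabla s|^2+|\Psi^{1/2}[s,\phi^*]|^2-(\mathcal E(\widetilde H),s).$$

The left side equals $|s|\,|s|_{z\bar z}+\big|\partial_z|s|\big|^2$. Since $\Psi s=s$, the first term on the right is at least $\big|\partial_z|s|\big|^2$.

Since $(1-e^{-t})/t\ge1/(1+|t|)$, the second term is at least $|[\phi,s]|^2/(1+C|s|)$. Apply Lemma 3.1(3) and divide by $a|s|$. QED

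**Proposition 3.3.** *If $\epsilon$ is small enough, then $|s|\le C\epsilon\bar\tau$.*

**Proof.** We construct a barrier. Fix a constant $\eta\in(0,1]$ with $\eta/\lambda\le\frac12$; it can be chosen to depend only on $\mathfrak g$, by Proposition 0.4. Let $D\ge1$ be a constant to be chosen. For $0<\tau\le1$, regard $L$ and $\beta$ as functions of $\tau$, and put
$$f(\tau)=\tau\exp\Big(-D\tau+\frac{\eta L}{\lambda+L}\Big),\qquad\theta=\frac{\tau f'}{f}=1-D\tau-\eta\beta .$$

The function $\theta$ is decreasing and less than $1$. It vanishes at a point $\tau_1\in[1/(2D),1/D]$. On $(0,\tau_1]$ we have
$$\tau^2f''/f=\theta^2-\theta+\tau\theta'\le0,\qquad\tau/e\le f\le e\tau .$$
Redefine $f$ to be the constant $f(\tau_1)$ on $[\tau_1,\infty]$. Then $f$ is concave and nondecreasing, and $f\le e\bar\tau$.

Let $C_1$ be a further constant, assume $C_1\epsilon\le1$, and put $B=C_1\epsilon f(\tau)$. Suppose that $|s|-B$ has a positive maximum at $P$. The right side of (3.2) increases with $|s|$, so at $P$ we may replace $|s|$ by $B$ there. In the two cases below, $c$ and $C$ are independent of $D$ and $C_1$.

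*Case 1: $\tau(P)\ge\tau_1$.* Then $B$ is maximal at $P$, so $|s|$ is maximal at $P$. By (3.2) and Lemma 3.1,
$$0\ge cB-C\epsilon\ge c\,C_1\epsilon/D-C\epsilon .\tag{3.3}$$

*Case 2: $\tau(P)<\tau_1$.* Replace $f$ by its tangent line at $\tau(P)$. By concavity, the maximum is still attained at $P$. So (2.4) gives, at $P$,
$$\Delta|s|\le C_1\epsilon f'\Delta\tau\le B\,(r^2\theta+C\tau).$$
On the other hand, (3.2), Lemma 3.1 and $B\le e\tau$ give
$$\Delta|s|\ge B\,(r^2-C\tau-C\epsilon\beta)-C\epsilon\beta\tau .$$
The terms $r^2B$ in these two inequalities cancel; this is where Theorem 1.1 is essential. What remains is
$$B\,\big[(Dr^2-2C)\tau+(\eta r^2-C\epsilon)\beta\big]\le C\epsilon\beta\tau .\tag{3.4}$$

Choose $D$ so that $Dr^2\ge2C$. If $C\epsilon\le\eta r^2/2$, then (3.4) and $B\ge C_1\epsilon\tau/e$ give $C_1\eta r^2\le2eC$.

Now choose $C_1$ so large that this inequality and (3.3) both fail. Finally choose $\epsilon_0$ small enough for all the conditions imposed on $\epsilon$. Neither case can then occur, so $|s|\le B\le C\epsilon\bar\tau$. QED

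**Proof of Theorem 0.3.** We have $\phi^{*H}=e^{-\operatorname{ad}s}\phi^{*\widetilde H}$, and the norms of $H$ and $\widetilde H$ agree up to a factor $1+O(\epsilon)$. By Proposition 3.3 and Lemma 3.1(2),
$$|[\phi,\phi^{*H}]|_H=|F_0|+O(\epsilon\bar\tau a),\qquad|\phi|_H^2=(1+O(\epsilon))\,|\phi_0|_{H_0}^2 .$$
By (2.3), $|F_0|\asymp\bar\tau a$. Hence $N_{p,q}=(1+O(\epsilon))N_{0,q}$. Decrease $\epsilon_0$ so that the error is at most $\frac12$. QED

## 4. The special cases E₇ and E₈

**4.1.** In Bourbaki's numbering, Proposition 2.2 says
$$\text{E}_7:\qquad a_0\le a_1\le a_3\le\{a_4,a_2\}\le a_5\le a_6\le a_7,$$
$$\text{E}_8:\qquad a_0\le a_8\le a_7\le a_6\le a_5\le\{a_4,a_2\}\le a_3\le a_1 .$$
No inequality is asserted between $a_4$ and $a_2$. The leaf is compared instead with the other two neighbours of the branch node, and $a_4$ then drops out of the equations. For E₈, (2.2) gives
$$\big(\log(a_2/a_5)\big)_{z\bar z}=6(a_2-a_5)-4(a_5-a_6),$$
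$$\big(\log(a_3/a_2)\big)_{z\bar z}=6(a_3-a_2)-2(a_1-a_3).$$
These have the signs that the maximum principle requires. They correspond to the simultaneous jumps in Lemma 1.2.

**4.2.** For E₈ the trace of $A$ is $60$. By Vogan's computation, reported in [K-10, §2.2], the eigenvalues of $A$ are therefore twice the roots of
$$(t^4-15t^3+75t^2-135t+45)(t^4-15t^3+60t^2-90t+45).$$
The smallest root belongs to the first factor, and it gives $r\approx0.923$.

Let $q\ne0$. By Theorem 0.2, the sectional curvature along the cyclic minimal surface for $t^{30}q$ is
$$-\exp\big(-4rtR+O(\log t)\big)\qquad\text{as }t\to\infty,$$
at every point whose flat distance $R$ from the zeros of $q$ is positive. By Theorem 0.3 and Corollary 0.5, the same formula holds after any fixed differentials of degrees $8,12,14,18,20,24$ are added.

## References

[B] D. Baraglia, Cyclic Higgs bundles and the affine Toda equations, *Geom. Dedicata* **174** (2015), 25–42.

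[CL] B. Collier and Q. Li, Asymptotics of Higgs bundles in the Hitchin component, *Adv. Math.* **307** (2017), 488–558.

[DL1] S. Dai and Q. Li, Minimal surfaces for Hitchin representations, *J. Differential Geom.* **112** (2019), 47–77.

[DL2] S. Dai and Q. Li, On cyclic Higgs bundles, *Math. Ann.* **376** (2020), 1225–1260.

[F] M. D. Freeman, On the mass spectrum of affine Toda field theory, *Phys. Lett. B* **261** (1991), 57–61.

[FLO] A. Fring, H. C. Liao and D. I. Olive, The mass spectrum and coupling in affine Toda theories, *Phys. Lett. B* **266** (1991), 82–86.

[H] N. J. Hitchin, Lie groups and Teichmüller space, *Topology* **31** (1992), 449–473.

[K-59] B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, *Amer. J. Math.* **81** (1959), 973–1032.

[K-63] B. Kostant, Lie group representations on polynomial rings, *Amer. J. Math.* **85** (1963), 327–404.

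[K-10] B. Kostant, Experimental evidence for the occurrence of E₈ in nature and the radii of the Gosset circles, *Selecta Math.* **16** (2010), 419–438.

[L] Q. Li, An introduction to Higgs bundles via harmonic maps, *SIGMA* **15** (2019), 035.

[Lg] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[M] T. Mochizuki, Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces, *J. Topol.* **9** (2016), 1021–1073.

[MSWW] R. Mazzeo, J. Swoboda, H. Weiss and F. Witt, Ends of the moduli space of Higgs bundles, *Duke Math. J.* **165** (2016), 2227–2271.

[S] C. T. Simpson, Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization, *J. Amer. Math. Soc.* **1** (1988), 867–918.

[ST] N. Sagman and O. Tošić, On Hitchin's equations for cyclic $G$-Higgs bundles, arXiv:2410.20853.
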